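\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Finitely Many Scaling Regimes for Uniformly Stable\\ Multi-Parameter Singular Perturbation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differential equation with several small parameters has different singular limits in different parts of parameter space. So far these regimes have mostly been found model by model. We prove a general theorem for polynomial systems with any number of variables and parameters. Suppose that solutions depend on their initial values in a uniformly Lipschitz way and have no persistent fast oscillations. Then parameter space is covered by finitely many blow-up charts. Each chart carries finitely many monomial time scales, nested critical sets, and semialgebraic reduced problems. Their singular orbits approximate all solutions for all times, with a power-law error. Normal hyperbolicity is not required, and under the first hypothesis the second is also necessary. We verify both hypotheses, for arbitrary rate constants, for reaction networks which are nonexpansive in a polyhedral norm and for complex balanced networks on a positive region. The blow-ups are determined by elimination polynomials of one implicit Euler step. For the Robertson model this rule gives the two parameter blow-ups of Baumgartner and Szmolyan. An autocatalytic example shows that general mass-action systems admit no such finite resolution.
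\end{abstract}

\noindent\textbf{Keywords:} Multi-parameter singular perturbation, blow-up method, reaction networks, Newton polygon, semialgebraic geometry

\noindent\textbf{MSC:} 34E13, 34E15, 14P10, 92E20

\section{Introduction}

In this paper we describe the singular limits of families
\begin{equation}\label{eq:ode}
\dot x=f_p(x),\qquad x\in K_p\subset\R^n,\quad p\in P\subset\R^m,
\end{equation}
of polynomial differential equations. The guiding case is a mass-action network whose rate constants have unrelated orders of magnitude. A small example is the Robertson model, which after scaling and use of the conservation law reads
\begin{equation}\label{eq:rob}
\dot y=\eps_1(1-y-z)-y^2-\eps_2yz,\qquad \dot z=y^2 .
\end{equation}
Baumgartner and Szmolyan \cite{BS} blew up its parameter plane twice, to separate the curves $\eps_1\sim\eps_2^2$ and $\eps_1\sim\eps_2$. They obtained four regions, each with its own small parameter and singular orbit. They proposed this as a step towards a general framework, and they left open its relation to Newton polyhedra and tropical geometry. Such a framework has to answer three questions. When do finitely many blow-ups of parameter space suffice? How are they found? Do the resulting limit problems describe the solutions for all times?

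Geometric singular perturbation theory (GSPT) treats normally hyperbolic critical manifolds \cite{Fen}, including nested ones \cite{CT,LRW}. Further stability assumptions give estimates on infinite time intervals \cite{Hop}. Particular non-hyperbolic points can be analysed by blow-up in phase space \cite{DR,KS}. For reaction networks there are reduction formulas and algorithms, partly based on tropical scalings \cite{Des,FKW,Kru,LW}. These fix orders of magnitude for the parameters, and their justification rests on hyperbolicity conditions. Full neighbourhoods of a multiple limit have been studied mainly in individual models, see the survey \cite{Kue} and the recent paper \cite{Jel}. Closest in form to our result is the theorem of Coderch, Willsky, Sastry and Casta\~non \cite{CWSC}, which gives a hierarchy of reduced models valid for all times for \emph{linear} systems with \emph{one} parameter. We know of no such theorem for nonlinear systems with degenerate critical sets and independent parameters.

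We replace all assumptions on critical sets and spectra by two a priori bounds.

\begin{defin}
We call \eqref{eq:ode} a \emph{semialgebraic family} if the sets $K_p$ are non-empty, compact, convex, forward invariant and contained in a fixed ball, each $f_p$ is Lipschitz on $K_p$, and $\{(p,x,f_p(x)):p\in P,\ x\in K_p\}$ is semialgebraic. No uniform bound on $f_p$ or its Lipschitz constant is assumed. The flow is denoted by $\phi^p_t$.

A \emph{horizon} is either $T\equiv\infty$ or a positive semialgebraic function $T$ on $P$. We consider the following conditions, with $L\ge1$ and $\beta\in(0,1]$ independent of $p\in P$ and $x,y\in K_p$:
\begin{align}
|\phi^p_tx-\phi^p_ty|&\le L|x-y|, && 0\le t\le T(p),\tag{S}\\
|\phi^p_tx-\phi^p_sx|&\le L(1-s/t)^\beta, && 0\le s<t\le T(p).\tag{N}
\end{align}
\end{defin}

Condition (S) is uniform stability. Condition (N) says that at time $t$ there is no appreciable motion on time scales much shorter than $t$. For instance, it follows from $|\dot x(t)|\le C/t$.

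A \emph{chart} is a continuous semialgebraic map $\Phi:(0,1]^d\to P$. In a chart we write $u$ in place of $\Phi(u)$. The singular limits correspond to the faces $u_i=0$ of the closed cube. On the cube $|\cdot|$ is the maximum norm, and $d_H$ always denotes Hausdorff distance. Our main result is the following.

\begin{thm}\label{thm:main}
Let a semialgebraic family satisfy {\rm(S)} and {\rm(N)}. Then there are $C,\alpha>0$ and finitely many charts covering $P$, in each of which the following holds.
\begin{enumerate}
\item \emph{Time scales.} There are functions $\tau_j=c\,u^{k_j}$, $j=1,\dots,r$, with $c>0$ and $k_j\in\Z^d$, whose ratios $\rho_j=\tau_j/\tau_{j+1}$ are monomials with non-negative exponents. If $T$ is finite, then $T\le\tau_r\le CT$. Put $\tau_0=0$ and $\tau_{r+1}=\infty$. For $x\in K_u$, $R\ge1$ and $0\le j\le r$,
\begin{equation}\label{eq:plateau}
|\phi^u_tx-\phi^u_sx|\le CR^{-\alpha}\qquad\text{if } R\tau_j\le s\le t\le\tau_{j+1}/R,\quad t\le T.
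\end{equation}

\item \emph{Reduced problems.} For $b\in[0,1]^d$ and $1\le j\le r$ there is a vector field $g^b_j$ on a set $D^b_j$, jointly semialgebraic in $(b,x)$. Each point of $D_j^b$ is the initial value of exactly one solution of
\[
x'=g^b_j(x),
\]
meaning a continuous curve in $D_j^b$ with this right derivative. The resulting semiflow $\psi^b_j$ extends continuously to the closure $S^b_j$ of $D_j^b$. We have $S^b_1\supset\dots\supset S^b_r$ and $d_H(K_u,S_1^b)\le C|u-b|^\alpha$. If $\rho_j(b)>0$, then $g^b_j=\rho_j(b)g^b_{j+1}$. If $\rho_j(b)=0$, then $S^b_{j+1}$ is the zero set of $g_j^b$, and every orbit of $\psi_j^b$ converges to a point of it.

\item \emph{Singular orbits.} For $x_1\in S^b_1$ define $\gamma_j(\theta)=\psi^b_j(\theta)x_j$, where $x_{j+1}=x_j$ if $\rho_j(b)>0$ and $x_{j+1}=\gamma_j(\infty)$ if $\rho_j(b)=0$. If $b\le u$ componentwise and $x\in K_u$, then
\begin{equation}\label{eq:error}
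\big|\phi^u_tx-\gamma_j\big(t/\tau_j(u)\big)\big|\le C\big(|x-x_1|+|u-b|^\alpha\big)
\end{equation}
for all $t\le T$ with $\sqrt{\tau_{j-1}\tau_j}\le t\le\sqrt{\tau_j\tau_{j+1}}$. These intervals cover all times up to $T$.

\item \emph{Convergence of orbits.} If $T\equiv\infty$, then for all $u$ and $b$ the right side of \eqref{eq:error} bounds the Hausdorff distance between the forward orbit of $x\in K_u$ and the singular orbit $\gamma_1\cup\dots\cup\gamma_r$.
\end{enumerate}
Conversely, {\rm(S)} and assertion 1 imply {\rm(N)}.
\end{thm}

Divide each cube into the regions where a given coordinate $u_i$ is the smallest, and obtain $b$ from $u$ by setting $u_i=0$. This gives finitely many regimes, each with one distinguished small parameter $u_i$. The error is $\mathcal O(u_i^\alpha)$ uniformly in the remaining parameters. Along any sequence leaving all compact subsets of $P$ the distinguished parameter tends to zero.

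The hypotheses hold for two of the main classes of stable reaction networks.

\begin{thm}\label{thm:classes}
\begin{enumerate}
\item[(a)] Suppose that a semialgebraic family satisfies $\|\phi_t^px-\phi_t^py\|\le e^{\mu(p)t}\|x-y\|$ for a polyhedral norm and a semialgebraic function $\mu$. Then {\rm(S)} and {\rm(N)} hold with $T\equiv\infty$ if $\mu\equiv0$, and with $T=1/\mu$ if $\mu>0$.
\item[(b)] Fix a mass-action network and $x^*\in\R^n_{>0}$. Let $P$ be the cone of all non-negative rate constants for which $x^*$ is complex balanced, and let $H(x)=\sum_k(x_k\log(x_k/x_k^*)-x_k+x_k^*)$. Every compact subset of $\{H<\min_kx^*_k\}$ lies in a polytope which is invariant for all $p\in P$ and on which {\rm(S)} and {\rm(N)} hold with $T\equiv\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
(i) Part (a) with $\mu=0$ covers \eqref{eq:rob}, the Michaelis--Menten mechanism, closed first order networks, and the conservative networks shown to be nonexpansive in polyhedral norms in \cite{AAS,DAJS}, such as the futile cycle. Here $K_p$ may be a whole closed stoichiometric class, scaled by its total mass, and the conserved totals may be among the parameters.

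(ii) Every semialgebraic family satisfies (a) for some $\mu$. In particular, $\mu$ is bounded for an arbitrarily stiff nonexpansive field plus any field with bounded Lipschitz constant. The last reduced problem may then be oscillatory or chaotic.

(iii) Errors are measured in the coordinates in which (S) and (N) hold. Small features, such as the plateau $y\approx\sqrt{\eps_1}$ computed in \cite{BS}, need a rescaling of phase space and are not described by \eqref{eq:error}. We do not compute $\alpha$.
\end{rem}

The proof works with one implicit Euler step, which is semialgebraic although the flow is not. Its algebraic equations have Newton polygons with respect to the step size, and these give the time scales. For linear systems this resembles the classical use of the characteristic polynomial; compare the small parameters of \cite{ESW}. The main analytic step is to show that nearby Euler steps force nearby flows, at a rate independent of stiffness. For accretive operators the qualitative statement is the nonlinear Trotter--Kato theorem \cite{BP}. Under (S) the Euler step may be multivalued, so we need a different argument. It uses the idea that a semialgebraic path of Euler steps has bounded variation and is therefore an approximate orbit, which comes from the theory of stochastic games \cite{BGV,Ney}.

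Section~\ref{sec:par} constructs the charts. Section~\ref{sec:one} compares flows on one time scale, Section~\ref{sec:lim} constructs the reduced problems, and Section~\ref{sec:all} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:net} contains the proof of Theorem~\ref{thm:classes}, the Robertson model and the counterexamples. We close with an outlook.

\section{Structure of Parameter Space}\label{sec:par}

The positive constants $C,c$ and $\alpha\le1$ depend only on the family and the charts, and they may change from line to line. This section uses neither (S) nor (N).

We rely on the following standard facts \cite{BCR,vdD}. First order formulas in semialgebraic data define semialgebraic sets, and points can be chosen semialgebraically from the non-empty members of a family. In a semialgebraic family of functions of one variable, removing a bounded number of points leaves intervals on which each function is $C^1$ and monotone. At $0$ and at $\infty$, a semialgebraic function of one variable is eventually zero or asymptotic to a multiple of a power. Continuous semialgebraic functions on compact sets are H\"older continuous. A bounded semialgebraic function of $(p,\zeta)$ which is continuous in $\zeta$ is jointly continuous over each piece of a finite semialgebraic partition of $P$. Finally we use rectilinearization \cite{BM,Hir}:
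\begin{itemize}
\item[(R)] Given finitely many semialgebraic functions on $P$, there are finitely many charts covering $P$ in which each function is either zero or a Laurent monomial times a continuous function without zeros on $[0,1]^d$.
\end{itemize}
To obtain this form, include the coordinates of $p$ among the functions $h$ and embed $P$ by the bounded functions $h/(1+|h|)$ and $1/(1+|h|)$. Resolve the Zariski closure of the image so that its coordinates and defining polynomials have normal crossings. Cover the compact preimage of the closure of the image by coordinate cubes, and keep the orthants which map into the image. What remains has lower dimension and is treated by induction.

\subsection{The Euler set and its critical times}

\begin{lem}\label{lem:solve}
If $\chi:K_p\to[0,\infty)$ is continuous and $x\in K_p$, then $y=x+\chi(y)f_p(y)$ has a solution $y\in K_p$.
\end{lem}
\begin{proof}
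Compose the right side with the nearest point projection onto $K_p$, and let $y$ be a Brouwer fixed point. Then $\nu=x-y+\chi(y)f_p(y)$ is an outer normal at $y$. Thus $\ip\nu{x-y}\le0$, and $\ip\nu{f_p(y)}\le0$ by invariance. Hence $|\nu|^2\le0$.
\end{proof}

We collect all implicit Euler steps of size at most $\tau$ in the compact \emph{Euler set}
\[
E(p,\tau)=\{(s,sx,sy):\ 0\le s\le1,\ x,y\in K_p,\ y=x+s\tau f_p(y)\}.
\]
Let $\tau'<\tau$. Multiplication by $\tau'/\tau$ maps $E(p,\tau')$ into $E(p,\tau)$. Replacing $x$ by $y+(\tau'/\tau)(x-y)\in K_p$ maps $E(p,\tau)$ into $E(p,\tau')$. Therefore
\begin{equation}\label{eq:loglip}
d_H\big(E(p,\tau),E(p,\tau')\big)\le C|\log(\tau/\tau')|.
\end{equation}
Suppose next that $0<s\le1$, that $x,y$ lie in the fixed ball, and that $(s,sx,sy)$ is within $\eps\le s/2$ of a point $(s',s'x',s'y')\in E(p,\tau)$. Since $\tau f_p(y')=(y'-x')/s'$, we get
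\begin{equation}\label{eq:transfer}
|x'-x|+|y'-y|\le C\eps/s,\qquad |\tau f_p(y')-(y-x)/s|\le C\eps/s^2 .
\end{equation}
With $s=1$ and Lemma~\ref{lem:solve} this gives
\begin{equation}\label{eq:K}
d_H(K_p,K_{p'})\le C\,d_H\big(E(p,\tau),E(p',\tau')\big).
\end{equation}

\begin{defin}
Let $Z$ be a compact convex semialgebraic set with non-empty interior. An \emph{encoding} is a bounded semialgebraic map $G=(G^i)$ from $P\times(0,\infty)\times Z$ to a Euclidean space, Lipschitz in $(\log\tau,\zeta)$ uniformly in $p$, such that
\[
d_H\big(E(p,\tau),E(p',\tau')\big)\le C\max_{\zeta\in Z}|G(p,\tau,\zeta)-G(p',\tau',\zeta)|.
\]
\end{defin}

By \eqref{eq:loglip}, the function $\operatorname{dist}(\zeta,E(p,\tau))$ on a cube containing all Euler sets is always an encoding. In Section~\ref{sec:rob} we use a simpler one. We fix an encoding.

For each $p$, the graph of $G^i(p,\cdot,\cdot)$ lies in the zero set of a non-zero polynomial
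\[
F^i_p(\tau,\zeta,X)=\sum_k\tau^kF^i_{p,k}(\zeta,X)
\]
of bounded degree, with coefficients semialgebraic in $p$. Indeed, take the polynomials in a description of the graph of $G^i$, and multiply those which do not vanish identically at $p$. The product vanishes on the graph because the graph has empty interior.

Let $a^i_k(p)$ be the largest modulus of a coefficient of $F^i_{p,k}$. We call $\tau>0$ a \emph{critical time} of $p$ if, for some $i$, the maximum
\[
\max_k\ a^i_k(p)\,\tau^k
\]
is attained at least twice. Critical times correspond to the edges of the Newton polygons, and there are at most $\sum_i\deg_\tau F^i_p$ of them. The following elementary fact explains their role.

\begin{lem}\label{lem:rigid}
Let $Z$ be as above and let $F\ne0$ be a polynomial. Only finitely many continuous functions $h:Z\to\R$ satisfy $F(\zeta,h(\zeta))=0$ on $Z$.
\end{lem}
\begin{proof}
Take a cylindrical cell decomposition adapted to $Z\times\R$ and $\{F=0\}$. Over an open cell in $Z$ the zero set is a finite union of disjoint continuous graphs. By connectedness $h$ agrees with one of them. The finitely many open cells are dense in $Z$.
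\end{proof}

\begin{lem}\label{lem:gap}
If $R\ge1$, $0<\sigma\le\sigma'$, and $[\sigma/R,R\sigma']$ contains no critical time of $p$, then
\[
d_H\big(E(p,\sigma),E(p,\sigma')\big)\le CR^{-\alpha}.
\]
\end{lem}
\begin{proof}
Fix a component of $G$ and drop its index. Let $\omega(R)$ be the supremum of $\|G(p,\sigma,\cdot)-G(p,\sigma',\cdot)\|_\infty$ over all such $p,\sigma,\sigma'$. This function is bounded and semialgebraic, so it suffices to show that $\omega(R)\to0$.

Otherwise there are $p_l,\sigma_l,\sigma_l'$ and $R_l\to\infty$ for which this distance is at least some $\eta>0$. A single term $a_k\tau^k$ is maximal throughout $[\sigma_l/R_l,R_l\sigma_l']$. On $[\sigma_l,\sigma_l']$ it exceeds every other term by a factor of at least $R_l$. Along a subsequence, $k$ is fixed, $F_{p_l,k}/a_k(p_l)\to F\neq0$, and $G(p_l,\sigma_l,\cdot)\to h_0$ uniformly, by the Arzel\`a--Ascoli theorem.

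For any $\eta'\in(0,\eta)$ choose $\sigma_l''\in[\sigma_l,\sigma_l']$ such that $G(p_l,\sigma_l'',\cdot)$ has distance exactly $\eta'$ from $G(p_l,\sigma_l,\cdot)$. A cluster point $h$ of these functions satisfies $F(\zeta,h(\zeta))=0$ and $\|h-h_0\|_\infty=\eta'$. This gives infinitely many solutions, contrary to Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{The parameter blow-up}

\begin{defin}
A chart, together with monomials $\tau_j$ as in the first two sentences of assertion 1 of Theorem~\ref{thm:main}, is \emph{adapted} if:
\begin{itemize}
\item[(A1)] $G$ is continuous in $(u,\tau,\zeta)$;
\item[(A2)] every critical time not exceeding $T$ is within a uniformly bounded factor of some $\tau_j$;
\item[(A3)] for all $i,j$, the polynomial $F_u^i(\lambda\tau_j(u),\zeta,X)$ in $(\lambda,\zeta,X)$, divided by the largest modulus of its coefficients, extends continuously to $u\in[0,1]^d$.
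\end{itemize}
\end{defin}

\begin{lem}\label{lem:charts}
Finitely many adapted charts cover $P$.
\end{lem}
\begin{proof}
Partition $P$ so that on each piece $G$ is continuous and the number of critical times not exceeding $T$ is constant. Add $T$ to these times if it is finite, and add $1$ otherwise. Order the list as $\sigma_1\le\dots\le\sigma_r$. Apply (R) to the $\sigma_j$ and to the normalized coefficients of $F^i_p(\lambda\sigma_j,\zeta,X)$. These coefficients and the ratios $\sigma_j/\sigma_{j+1}$ are bounded, so their exponents are non-negative. Let $\tau_j$ be the monomial factor of $\sigma_j$ times a common large constant. Then $\tau_j/\sigma_j$ is continuous and positive on $[0,1]^d$, which gives (A2) and (A3).
\end{proof}

We will prove assertions 1--4 in \emph{every} adapted chart.

\begin{lem}\label{lem:holder}
In an adapted chart, $E_j^u=E(u,\tau_j(u))$ extends to a semialgebraic family of compact sets $E_j^b$, $b\in[0,1]^d$, with $d_H(E_j^b,E_j^{b'})\le C|b-b'|^\alpha$.
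\end{lem}
\begin{proof}
The functions $h_u(\lambda,\zeta)=G^i(u,\lambda\tau_j(u),\zeta)$ depend continuously on $u$ and lie in a compact subset of $C([1,2]\times Z)$. Their cluster set at $b\in[0,1]^d$ is
\[
\bigcap_{\delta>0}\overline{\{h_u:\ u\in(0,1]^d,\ |u-b|<\delta\}}.
\]
As a decreasing intersection of compact connected sets, it is non-empty and connected. By (A3) its elements solve one non-zero polynomial equation, so it is finite by Lemma~\ref{lem:rigid}. Hence it is a point, and $h$ extends continuously to $[0,1]^d\times[1,2]\times Z$. The graph of the extension is the closure of a semialgebraic set. The extension is therefore semialgebraic and H\"older continuous.

Taking $\lambda=1$ gives the estimate on $(0,1]^d$, and it extends to the Hausdorff limits $E_j^b$. These are the fibres of the closure of $\{(u,e):e\in E_j^u\}$, which is semialgebraic.
\end{proof}

\section{Analysis on a Single Time Scale}\label{sec:one}

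From now on we assume (S) and (N). By the semigroup property they remain true, with a larger $L$, if $T$ is multiplied by a constant. In an adapted chart with finite horizon we may and do take $T=\tau_r$. Comparing the solutions through $x$ and $\phi^p_hx$ and letting $h\to0$, we get from (S)
\begin{equation}\label{eq:speed}
|f_p(\phi_t^px)|\le L|f_p(x)|,\qquad|\phi_t^px-x|\le Lt|f_p(x)|,\qquad t\le T(p).
\end{equation}

In the next two lemmas $f=\tau f_p$ with $0<\tau\le T(p)$, $K=K_p$, and $\phi$ is the flow of $f$. Thus $\phi_t$ is $L$-Lipschitz for $t\le1$. For $V\in(0,\infty]$ we truncate the speed by setting
\[
f^V=\chi f,\qquad \chi=1/\max(1,|f|/V).
\]
Let $x,w\in\R^n$ and $0<\lambda\le1$. We say that $f^V$ \emph{follows $(x,w,\lambda)$ with accuracy $\eps$} if for each $s\in[0,\lambda]$ there is $y\in K$ with
\begin{equation}\label{eq:follow}
|y-x-sw|\le\eps\lambda,\qquad|f^V(y)-w|\le\eps .
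\end{equation}
No regularity of $y$ in $s$ is required, since semialgebraic choice supplies it.

\begin{lem}\label{lem:segment}
If $f^V$ follows $(x,w,\lambda)$ with accuracy $\eps$, then for each $s_*\in[0,\lambda]$ there is $t\in[0,s_*]$ such that
\[
|\phi_tx'-x-s_*w|\le L|x'-x|+C\eps\lambda\qquad\text{for all }x'\in K.
\]
If $V=\infty$, then $t=s_*$.
\end{lem}
\begin{proof}
Choose $y(s)$ in \eqref{eq:follow} semialgebraically in $s$ and all other data, and put $e(s)=y(s)-x-sw$. After removing at most $C$ points, the coordinates of $e$ are $C^1$ and monotone on each remaining interval. As $|e|\le\eps\lambda$, the total variation of $e$, including jumps, is at most $C\eps\lambda$.

Put $t(s)=\int_0^s\chi(y(\sigma))\,d\sigma$ and $z(s)=\phi_{t(s_*)-t(s)}\,y(s)$ for $s\le s_*$. We use the usual error estimate for Lipschitz semigroups, cf.\ \cite{Bre}. Away from the removed points $z$ is continuous, and as $h\downarrow0$,
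\[
|z(s+h)-z(s)|\le L\,|y(s+h)-\phi_{t(s+h)-t(s)}y(s)|\le Lh\,(|e'(s)|+\eps)+o(h).
\]
The jumps of $z$ are at most $L$ times those of $e$. Hence $|y(s_*)-\phi_{t(s_*)}y(0)|\le C\eps\lambda$. The claim follows from $|e|\le\eps\lambda$ and (S).
\end{proof}

The next lemma finds a segment to follow, of length polynomial in the accuracy.

\begin{lem}\label{lem:step}
There are $\eta_0\in(0,\frac12]$ and $M\ge1$, depending only on the family, with the following property. Let $0<\eta\le\eta_0$, $0<V<\infty$, $x\in K$, and
\begin{equation}\label{eq:displ}
|\phi_tx-x|\le\tfrac12V\max(t,\eta^M)\qquad\text{for }0\le t\le1.
\end{equation}
Then $f$ follows some $(x,w,\lambda)$ with $\lambda\ge\eta^M$ and accuracy $2\eta V$. Each point $y$ in \eqref{eq:follow} can be chosen with $|f(y)|\le V$ and $y=x+\sigma f(y)$ for some $\sigma\in[\eta^{M+1},1]$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:solve} choose a solution of $y(s)=x+sf^V(y(s))$ for $0<s\le1$, semialgebraically in $(p,\tau,x,V,s)$. The function $v(s)=f^V(y(s))/V$ takes values in the unit ball, so its total variation is at most $C$. Call $\lambda\in(0,1]$ good if the oscillation of $v$ on $[\eta\lambda,\lambda]$ is at most $\eta$. One of the numbers $\eta^k$ with $0\le k\le C/\eta$ is good. Consequently
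\[
\Lambda(\eta)=\inf_{p,\tau,x,V}\ \sup\{\lambda:\lambda\text{ is good}\}
\]
is positive. It is also semialgebraic, so $\Lambda(\eta)>\eta^M$ for some $M$ and all small $\eta$.

Take a good $\lambda\ge\eta^M$ and put $w=Vv(\lambda)$. Using the points $y(\max(s,\eta\lambda))$ we see that $f^V$ follows $(x,w,\lambda)$ with accuracy $2\eta V$. Lemma~\ref{lem:segment} with $s_*=\lambda$ and \eqref{eq:displ} give $|w|\le(\frac12+C\eta)V$. If $\eta_0$ is small, then $|f^V(y(s))|\le|w|+\eta V<V$ on $[\eta\lambda,\lambda]$. So $f^V=f$ at all points used.
\end{proof}

\begin{lem}\label{lem:slow}
Let $x\in K_p$.
\begin{enumerate}
\item[(a)] If $0<h\le T(p)$, $\kappa>0$, and $|\phi^p_sx-x|\le\kappa$ for $0\le s\le h$, then there are $\sigma\in[ch,h]$ and $y\in K_p$ with $y=x+\sigma f_p(y)$ and $|y-x|\le C\kappa$.
\item[(b)] If $0<t\le T(p)$ and $R\ge1$, then there is $y\in K_p$ with $|y-\phi_t^px|\le CR^{-\beta}$ and $t|f_p(y)|\le CR$.
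\end{enumerate}
\end{lem}
\begin{proof}
For (a) use Lemma~\ref{lem:step} with $\tau=h$, $\eta=\eta_0$ and $V=2\kappa\eta_0^{-M}$. For (b) apply (a) to $\phi^p_{t-h}x$ with $h=t/R$. By (N) we can take $\kappa=LR^{-\beta}$.
\end{proof}

We now compare two arbitrary members of the family.

\begin{prop}\label{prop:compare}
Let $R\ge1$, $0\le\theta\le R$, $\max(1,\theta)\tau\le T(p)$ and $\max(1,\theta)\tau'\le T(p')$. Suppose that $d_H(E(p,\tau),E(p',\tau'))\le\eps$. If $x\in K_p$, $x'\in K_{p'}$ and $\tau|f_p(x)|\le R$, then
\[
|\phi^p_{\theta\tau}x-\phi^{p'}_{\theta\tau'}x'|\le L|x-x'|+CR^2\eps^\alpha .
\]
\end{prop}
\begin{proof}
Let $\phi,\phi'$ be the flows of $f=\tau f_p$ and $f'=\tau'f_{p'}$. Put $\eta=\eps^{1/(2M+3)}$. We may assume $\eps>0$, and also $\eta\le\eta_0$ since the sets $K_p$ are uniformly bounded. By \eqref{eq:speed}, every point $\phi_tx$ with $t\le\theta$ satisfies \eqref{eq:displ} with $V=2L^2R$.

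Start with $\theta_0=0$. Apply Lemma~\ref{lem:step} at $x_i=\phi_{\theta_i}x$ to get $(x_i,w_i,\lambda_i)$, and put $\theta_{i+1}=\min(\theta_i+\lambda_i,\theta)$. Since $\eta^M\le\lambda_i\le1$, we reach $\theta_k=\theta$ for some $k$, and $\sum_{i<k}\lambda_i\le\theta+1$.

The points by which $f$ follows these segments are Euler steps of size at least $\eta^{M+1}$. By \eqref{eq:transfer}, each is within $C\eta^{M+2}\le C\eta\lambda_i$ of a point of $K_{p'}$ at which $f'$ has the same value up to $C\eta$. So $f'$ follows $(x_i,w_i,\lambda_i)$ with accuracy $C\eta R$.

By \eqref{eq:K} choose $x_i'\in K_{p'}$ with $|x_i'-x_i|\le C\eps$. Lemma~\ref{lem:segment}, applied to both fields without truncation, gives
\[
|\phi'_{\theta_{i+1}-\theta_i}x_i'-x'_{i+1}|\le C\eta R\lambda_i .
\]
Apply $\phi'_{\theta-\theta_{i+1}}$ to both points and sum over $i$. Each term acquires the factor $L$ only once, so $|\phi'_\theta x_0'-x_k'|\le C\eta R^2$. Finally, $|\phi'_\theta x'-\phi'_\theta x_0'|\le L|x-x'|+C\eps$.
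\end{proof}

\begin{lem}\label{lem:plateau}
Estimate \eqref{eq:plateau} holds in every adapted chart.
\end{lem}
\begin{proof}
We may assume that $R$ is large and, by continuity, that $s>0$. If $T$ is finite, this forces $j<r$. Put $\sigma=s/\sqrt R$. By (A2), for small $c$ there is no critical time in $[\sigma/(c\sqrt R),c\sqrt R\,t]$. Lemma~\ref{lem:gap} gives $d_H(E(u,\sigma),E(u,t))\le CR^{-\alpha}$.

Lemma~\ref{lem:slow}(b), with $R^{1/4}$ in place of $R$, gives $y$ with $|y-\phi_s^ux|\le CR^{-\beta/4}$ and $\sigma|f_u(y)|\le CR^{-1/4}\le1$. Apply Proposition~\ref{prop:compare} with $(\tau,\tau')=(\sigma,t)$, $\theta=1-s/t$ and speed bound $1$. Together with \eqref{eq:speed} it yields
\[
|\phi^u_{t-s}y-y|\le|\phi^u_{\theta t}y-\phi^u_{\theta\sigma}y|+|\phi^u_{\theta\sigma}y-y|\le CR^{-\alpha}.
\]
By (S), replacing $y$ by $\phi_s^ux$ costs at most $CR^{-\beta/4}$.
\end{proof}

\section{Analysis in the Singular Limit}\label{sec:lim}

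Fix an adapted chart and $b\in[0,1]^d$. Limits are taken as $u\to b$ in $(0,1]^d$, and we drop the superscript $b$. By Lemma~\ref{lem:holder} and \eqref{eq:K}, the sets $K_u$ have a limit $K_b$, with $d_H(K_u,K_b)\le C|u-b|^\alpha$.

The reduced vector field is read off from the limit Euler set $E_j$. Let $W_j(x)$ be the set of all finite limits
\begin{equation}\label{eq:g}
\lim_{l\to\infty}\frac{y_l-x}{s_l},\qquad\text{where } s_l\downarrow0\text{ and }(s_l,s_lx,s_ly_l)\in E_j .
\end{equation}
Put $D_j=\{x:W_j(x)\ne\emptyset\}$ and $S_j=\overline{D_j}$. These sets are jointly semialgebraic in $(b,x)$.

\begin{lem}\label{lem:domain}
\begin{enumerate}
\item[(a)] If $u_l\to b$, $x_l\in K_{u_l}$, $x_l\to x$, and $\tau_j(u_l)f_{u_l}(x_l)$ is bounded, then $x\in D_j$.
\item[(b)] If $w\in W_j(x)$, then there are $x_u\in K_u$ with $(x_u,\tau_jf_u(x_u))\to(x,w)$. In particular $S_j\subset K_b$.
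\item[(c)] If $\theta>0$ and $x_u\in K_u$, then every cluster point of $\phi^u_{\theta\tau_j}x_u$ lies in $S_j$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $0<h\le1$. Apply Lemma~\ref{lem:slow}(a) to $x_l$ on the time interval $[0,h\tau_j]$, using \eqref{eq:speed}. Along a subsequence we obtain $(s,sx,sy)\in E_j$ with $ch\le s\le h$ and with $|y-x|/s$ bounded independently of $h$. Now let $h\to0$.

(b) The pairs whose distance from the graph of $\tau_jf_u$ tends to zero form a closed set. By \eqref{eq:transfer} it contains $(y,(y-x)/s)$ whenever $(s,sx,sy)\in E_j$ and $s>0$. Hence it contains $(x,w)$.

(c) By Lemma~\ref{lem:slow}(b) and part (a), the cluster point is within $\mathcal O(R^{-\beta})$ of $D_j$ for every $R$.
\end{proof}

\begin{lem}\label{lem:flow}
There is a continuous semiflow $\psi_j$ on $S_j$ such that
\begin{equation}\label{eq:conv}
\phi^u_{\theta\tau_j}x_u\to\psi_j(\theta)x\qquad\text{whenever }x_u\in K_u,\ x_u\to x\in S_j,\ \theta\ge0 .
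\end{equation}
It leaves $D_j$ invariant. For $x\in D_j$ the set $W_j(x)$ consists of one vector $g_j(x)$, and $\psi_j(\cdot)x$ is the only solution of $x'=g_j(x)$ starting at $x$.
\end{lem}
\begin{proof}
We work on a bounded range of $\theta$, enlarging a finite horizon by a constant factor if necessary. For $x\in D_j$ take $x_u$ as in Lemma~\ref{lem:domain}(b). By Proposition~\ref{prop:compare} and Lemma~\ref{lem:holder}, $\phi^u_{\theta\tau_j}x_u$ is Cauchy as $u\to b$. Call the limit $\psi_j(\theta)x$. By \eqref{eq:speed} it is Lipschitz in $\theta$, and by Lemma~\ref{lem:domain}(a) it lies in $D_j$. By (S) it is the same for all approximations $x_u\to x$ and is Lipschitz in $x$. So $\psi_j$ and \eqref{eq:conv} extend to $S_j$, and the semigroup law passes to the limit.

Let $w\in W_j(x)$ and $0<\eps<1$. Consider the set of $s>0$ for which some $y$ satisfies $(s,sx,sy)\in E_j$ and $|(y-x)/s-w|\le\eps$. It is semialgebraic and accumulates at $0$, so it contains an interval $(0,\lambda_0]$. Fix $\lambda\le\lambda_0$. Use \eqref{eq:transfer} for $s\in[\eps\lambda,\lambda]$, and use the point obtained at $\eps\lambda$ for smaller $s$. This shows that, for $u$ near $b$, the field $\tau_jf_u$ follows $(x,w,\lambda)$ with accuracy $(2+|w|)\eps$. Lemma~\ref{lem:segment} gives in the limit
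\[
|\psi_j(\lambda)x-x-\lambda w|\le C(2+|w|)\eps\lambda .
\]
Thus $w$ is the right derivative of $\psi_j(\cdot)x$ at $0$, and in particular it is unique. By the semigroup law $\psi_j(\cdot)x$ is a solution.

If $z$ is any solution, then $s\mapsto\psi_j(\theta-s)z(s)$ is continuous. Its right derivative is zero because the maps $\psi_j(\theta-s)$ are uniformly Lipschitz. Hence $z(\theta)=\psi_j(\theta)z(0)$.
\end{proof}

\begin{lem}\label{lem:nest}
Assertion 2 of Theorem~\ref{thm:main} holds. Moreover, if $x_u\in K_u$ and $x_u\to x_1$, then
\begin{equation}\label{eq:gamma}
\phi^u_{\theta\tau_j}x_u\to\gamma_j(\theta)\qquad\text{for all }\theta>0\text{ and }1\le j\le r.
\end{equation}
\end{lem}
\begin{proof}
Let $x_u\to x\in K_b$. By \eqref{eq:plateau}, $\phi^u_{\tau_1/R}x_u$ is within $CR^{-\alpha}$ of $x_u$. Its cluster points lie in $S_1$ by Lemma~\ref{lem:domain}(c). Letting $R\to\infty$ gives $S_1=K_b$.

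Suppose that $\rho=\rho_j(b)>0$. Then $D_j=D_{j+1}$ by Lemma~\ref{lem:domain}(a),(b). From (N) and \eqref{eq:conv} we get $\psi_{j+1}(\theta)=\psi_j(\theta/\rho)$, so $g_j=\rho g_{j+1}$.

Suppose that $\rho_j(b)=0$. By Lemma~\ref{lem:domain}(b), each $x\in D_{j+1}$ is a limit of points $x_u$ with $\tau_jf_u(x_u)\to0$. By a diagonal argument the same is true for $x\in S_{j+1}$. Such a point lies in $D_j$ and is fixed by $\psi_j$, by \eqref{eq:speed}. So $g_j=0$ on $S_{j+1}$.

Now let $x_u\to x\in S_j$, and let $z_R\in S_{j+1}$ be a cluster point of $\phi^u_{\tau_{j+1}/R}x_u$. By \eqref{eq:plateau},
\[
|\psi_j(\theta)x-z_R|\le CR^{-\alpha}\qquad\text{for all }\theta\ge R\ge1 .
\]
Hence $\psi_j(\theta)x$ converges to a point of $S_{j+1}$. A zero of $g_j$ is a constant solution, so it lies in $S_{j+1}$. This proves assertion 2.

We prove \eqref{eq:gamma} by induction. For $j=1$ it is \eqref{eq:conv}. If $\rho_j(b)>0$, the step to $j+1$ follows from (N). If $\rho_j(b)=0$, choose $R(u)\to\infty$ so slowly that $R\rho_j\to0$ and $\phi^u_{R\tau_j}x_u\to\gamma_j(\infty)=x_{j+1}$. Then \eqref{eq:conv} gives $\phi^u_{\theta\tau_{j+1}+R\tau_j}x_u\to\gamma_{j+1}(\theta)$. By (N) the shift $R\tau_j$ can be removed.
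\end{proof}

\section{Analysis Across the Time Scales}\label{sec:all}

It remains to make \eqref{eq:gamma} quantitative and uniform. For $u,v\in(0,1]^d$, $x\in K_u$ and $x'\in K_v$ write
\[
X_j(\theta)=\phi^u_{\theta\tau_j(u)}x,\qquad Y_j(\theta)=\phi^v_{\theta\tau_j(v)}x'.
\]

\begin{lem}\label{lem:match}
Let $|u-v|\le\delta\le1$ and $R\ge1$. If $1/R\le\theta\le R$, and $\theta\tau_j\le T$ at both $u$ and $v$, then
\[
|X_j(\theta)-Y_j(\theta)|\le C\big(|x-x'|+R^{-\alpha}+R^4\delta^\alpha\big).
\]
\end{lem}
\begin{proof}
For each $j$ it suffices to treat $\theta=1/R$. Indeed, Lemma~\ref{lem:slow}(b) gives a point $y$ within $CR^{-\beta}$ of $X_j(1/R)$ with $\tau_j|f_u(y)|\le CR^2$. Apply Proposition~\ref{prop:compare} to $y$ and $Y_j(1/R)$ over the rescaled time $\theta-1/R$. With Lemma~\ref{lem:holder} and (S) we get
\[
|X_j(\theta)-Y_j(\theta)|\le L|X_j(1/R)-Y_j(1/R)|+CR^{-\beta}+CR^4\delta^\alpha .
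\]

For $j=1$ and $\theta=1/R$ the claim follows from \eqref{eq:plateau}. Assume it for $j$, and put
\[
\theta_u=\min\Big(R,\frac1{R\rho_j(u)}\Big),\qquad\theta_v=\min\Big(R,\frac1{R\rho_j(v)}\Big).
\]
Both numbers lie in $[1/R,R]$. The point $X_{j+1}(1/R)$ either equals $X_j(\theta_u)$ or, by \eqref{eq:plateau}, is within $CR^{-\alpha}$ of it. The same holds for $Y_{j+1}(1/R)$ and $Y_j(\theta_v)$. Since $\rho_j$ is a monomial,
\[
|\log(\theta_u/\theta_v)|\le R\,|\theta_u^{-1}-\theta_v^{-1}|\le CR^2\delta .
\]
By (N) we may replace both $\theta_u$ and $\theta_v$ by their minimum at the cost $C(R^2\delta)^\beta$. The induction hypothesis applies to this minimum. After decreasing $\alpha$ we obtain the claim for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the charts of Lemma~\ref{lem:charts}. Assertions 1 and 2 are Lemmas~\ref{lem:plateau} and~\ref{lem:nest}. Let $\delta\in(0,1]$ be any number with $|u-b|\le\delta$, and put $R=\delta^{-\alpha/8}$. Then the last two terms in Lemma~\ref{lem:match} are positive powers of $\delta$.

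For assertion 3, let $v\in(0,1]^d$ tend to $b$ along the segment from $u$ to $b$, and choose $x'\in K_v$ tending to $x_1$. As $v\le u$, we have $\rho_i(v)\le\rho_i(u)$ for all $i$. Put $\rho_0=\rho_r=0$. The number $\theta=t/\tau_j(u)$ then satisfies
\[
\rho_{j-1}^{1/2}\le\theta\le\rho_j^{-1/2},\qquad\theta\tau_j\le T
\]
at both $u$ and $v$.

If $\theta>R$, then $R\tau_j\le\theta\tau_j\le\tau_{j+1}/R$. By \eqref{eq:plateau} we may replace $\theta$ by $R$ in $X_j$ and $Y_j$ at the cost $CR^{-\alpha}$. If $\theta<1/R$, then $R\tau_{j-1}\le\theta\tau_j\le\tau_j/R$, and we may likewise replace $\theta$ by $1/R$. In all cases $|X_j(\theta)-Y_j(\theta)|$ obeys the bound of Lemma~\ref{lem:match}. Letting $v\to b$ and using \eqref{eq:gamma} gives \eqref{eq:error}; the case $t=0$ is trivial.

For assertion 4, let $v\to b$ along the segment and $x'\to x_1$ as before. By \eqref{eq:plateau}, the orbit of $x$ lies within $CR^{-\alpha}$ of the union of the arcs $X_j([1/R,R])$. The same holds for the orbit of $x'$ and the arcs $Y_j([1/R,R])$. Lemma~\ref{lem:match} and \eqref{eq:gamma} therefore place every point of the orbit of $x$ within the asserted distance of the singular orbit. Each point of the singular orbit is a limit of points on the orbits of $x'$, so the same lemma gives the reverse estimate.

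For the converse, assume (S) and assertion 1. Let $0\le s<t\le T$ and $h=t-s$, and define $R$ by $t/h=(3R^2)^{r+1}$. We may assume $R\ge1$. One of the $r+1$ intervals $(a,3R^2a)$ with $a=h(3R^2)^i$, $0\le i\le r$, contains no $\tau_j$. Then \eqref{eq:plateau} gives $|\phi^u_{Ra+h}x-\phi^u_{Ra}x|\le CR^{-\alpha}$. Since $Ra\le s$, we can apply $\phi^u_{s-Ra}$ and (S). This proves (N) with $\beta=\alpha/(2r+2)$.
\end{proof}

\section{Analysis of Reaction Networks}\label{sec:net}

\subsection{Nonexpansive systems}

Bounded solutions of systems which are nonexpansive in a polyhedral norm are known to converge to equilibria, see \cite{DS} and the references there. We need a uniform estimate. The pigeonhole step below is familiar from the theory of sup-norm nonexpansive maps \cite{LS}.

\begin{proof}[Proof of Theorem~\ref{thm:classes}(a)]
Condition (S) is immediate. Write $\|x\|=\max_{i\le N}|\ell_i(x)|$ with linear $\ell_i$, and let $D>0$ bound the diameters of the $K_p$. For a solution put $I(t,h)=\|x(t+h)-x(t)\|$. Then $I(t',h)\le e^{\mu(t'-t)}I(t,h)$ for $t'\ge t$.

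Fix $t$ and $h>0$. Among the $2N+1$ times $t+ih/(2N)$, $0\le i\le2N$, there are two, $s$ and $s'=s+a$, at which the same functional $\ell=\pm\ell_k$ attains the norm in $I(\cdot,h)$. Here $h/(2N)\le a\le h$, and
\[
I(s,h)+I(s',h)=\ell\big(x(s'+h)-x(s)\big)+\ell\big(x(s+h)-x(s')\big)\le I(s,h+a)+I(s',h-a).
\]
Thus $\tilde I=e^{-2\mu t}I$ satisfies
\begin{equation}\label{eq:sub}
2\tilde I(t+h,h)\le\tilde I(t,h+a)+\tilde I(t,h-a).
\end{equation}
Let $A=8N^2$ and $B(t,h)=2DAh/(Ah+t)$. If $t+h>Ah$, then $B$ satisfies the strict reverse of \eqref{eq:sub}. Indeed, after clearing denominators this reads $A(t+h)a^2>(Ah+t)h^2$, and $Aa^2\ge2h^2$.

Suppose that $\tilde I-B$ is positive somewhere in a strip $0<t\le t_1$, $h\ge0$. Positivity forces $t>Ah$, and $\tilde I=\mathcal O(h)$ because the solution is Lipschitz. Hence the supremum is attained at some $(t_0,h)$ with $t_0>Ah>0$. Subtracting the two inequalities at $t=t_0-h$ contradicts maximality. So $\tilde I\le B$. For $\mu t\le1$ this gives $I(t,h)\le2e^2DA\,h/(t+h)$, which is (N) with $\beta=1$.
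\end{proof}

\subsection{Complex balanced networks}

We use the entropy $H$ and the cycle decomposition of Horn and Jackson \cite{HJ}. The ordering argument for invariance is borrowed from Craciun \cite{Cra}.

\begin{proof}[Proof of Theorem~\ref{thm:classes}(b)]
Put $\xi=\nabla H=\log(x/x^*)$. Complex balance means that the reaction fluxes at $x^*$ form a circulation on the graph of complexes. Hence $f_p=\sum_ia_if_i$, where $i$ runs over the directed cycles, numbered so that $a_1\ge a_2\ge\dots\ge0$, and
\[
f_i(x)=\sum_{y\to y'\text{ in cycle }i}e^{\ip y\xi}(y'-y).
\]

\emph{The polytope.} Choose $h<\min_kx^*_k$ such that the interior of $\Omega=\{H\le h\}$ contains $x^*$ and the given compact set. The set $\Omega$ is compact, strictly convex and contained in $\R^n_{>0}$. For $x_0\in\partial\Omega$ let $\nu=\xi(x_0)$, and consider a cap $\{x\in\Omega:\ip\nu{x-x_0}\ge-\delta\}$. For small $\delta>0$ it misses $x^*$ and the given set, and every strict inequality $\ip y\xi>\ip{y'}\xi$ between complexes which holds at $x_0$ holds on the whole cap. The rearrangement inequality then gives $\ip\nu{f_i}\le0$ on the cap. Finitely many open caps cover $\partial\Omega$. The complementary half-spaces intersect in a polytope $K\subset\Omega$ whose facets lie in the caps. So $K$ is invariant for all $p$.

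\emph{Condition} (N). Let $U_i$ be the span of the reaction vectors of cycle $i$, and let $\Pi_i$ be the orthogonal projection onto it. On $K$ we have $|f_i|\le C|\Pi_i\xi|$. Strict convexity of the exponential gives $\ip\xi{f_i}\le-c|\Pi_i\xi|^2$.

Fix $j$ and put $U=U_1+\dots+U_j$. The minimizer $\bar x$ of $H$ on $(x+U)\cap\R^n_{\ge0}$ is positive and smooth in $x$, and $\bar\xi=\xi(\bar x)$ is orthogonal to $U$. Let $e_j=(H(x)-H(\bar x))^{1/2}$. Then $\nabla e_j^2=\xi-\bar\xi$. On $K$ the quantities
\[
e_j,\qquad|x-\bar x|,\qquad|\xi-\bar\xi|,\qquad\sum_{i\le j}|\Pi_i\xi|
\]
are comparable, by strong convexity of $H$ and the identity $\ip{\xi-\bar\xi}{x-\bar x}=\ip\xi{x-\bar x}$. Along solutions we obtain, almost everywhere,
\[
\dot e_j\le-c\,a_je_j+C\sum_{i>j}a_ie_i .
\]
We use descending induction on $j$. Integration gives $\int_0^\infty a_je_j\,dt\le C$. Variation of constants on $[t/2,t]$ gives $a_je_j(t)\le Ca_je^{-ca_jt/2}+C/t\le C/t$. Hence $|\dot x|\le C\sum_ia_ie_i\le C/t$, which implies (N).

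\emph{Condition} (S). Let $v$ solve the variational equation and put $\omega_k=v_k/x_k$. Then
\[
\ip\omega{Df_i\,v}=\sum_{y\to y'\text{ in cycle }i}e^{\ip y\xi}\ip y\omega\ip{y'-y}\omega\le Ce_i|\omega|^2 .
\]
Indeed, the exponentials in one cycle agree up to $Ce_i$, and without them the sum equals $-\frac12\sum\ip{y'-y}\omega^2$. So $q=\sum_kv_k^2/x_k$ satisfies
\[
\dot q=2\ip\omega{Df_p\,v}-\sum_k\omega_k^2\dot x_k\le Cq\sum_ia_ie_i .
\]
Gronwall's inequality gives $|v(t)|\le C|v(0)|$. Since $K$ is convex, (S) follows.
\end{proof}

\subsection{The Robertson model}\label{sec:rob}

Consider \eqref{eq:rob} on the triangle $K=\{y,z\ge0,\ y+z\le1\}$, with $P=(0,1]^2$. The variational equation is
\[
\dot v_1=-(\eps_1+2y+\eps_2z)v_1-(\eps_1+\eps_2y)v_2,\qquad\dot v_2=2yv_1 .
\]
Take $\|v\|=\max(|v_1|,|v_2|,|v_1+v_2|)$. On the edges $v_1=1$, $v_2=1$ and $v_1+v_2=1$ of the unit hexagon we have, respectively, $\dot v_1\le(\eps_2-2)y\le0$, $\dot v_2\le0$ and $\dot v_1+\dot v_2\le0$. So the flow is nonexpansive, and Theorem~\ref{thm:main} holds for all times.

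For a nonexpansive flow, the convex function $\lambda\mapsto\|x-\tilde x+\lambda(f(x)-f(\tilde x))\|$ has non-positive right derivative at $0$. Hence $\mathrm{id}-\lambda f$ does not decrease distances for $\lambda\ge0$. The Euler step $J_\lambda=(\mathrm{id}-\lambda f)^{-1}$ on $K$ is therefore single-valued, nonexpansive and continuous in the parameters, and $\|J_\lambda x-J_\nu x\|\le C(1-\nu/\lambda)$ for $\nu\le\lambda$. It follows that $G=sJ_{s\tau}x$, with $\zeta=(s,x)\in[0,1]\times K$, is an encoding. If a coordinate $X$ of $J_\lambda x$ satisfies $F(\lambda,x,X)=0$, then $s^{\deg_XF}F(s\tau,x,X/s)$ serves for $G$ and has the same coefficients.

Let $(y,z)=J_\lambda(y_0,z_0)$ and $w=z-z_0=\lambda y^2$. Eliminating $z$, respectively $y$, gives
\begin{align*}
F^1&=y-y_0+\lambda\big(y^2+\eps_2yz_0-\eps_1(1-y-z_0)\big)+\lambda^2(\eps_1y^2+\eps_2y^3),\\
F^2&=w\big(1+\lambda(\eps_1+\eps_2z)\big)^2-\lambda\big(y_0-w+\lambda\eps_1(1-z)\big)^2 .
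\end{align*}
Put $m_1=\max(\eps_1,\eps_2)$ and $m_2=\max(\eps_1,\eps_2^2)$. Up to bounded factors, the sequences $(a^i_k)_k$ are $(1,1,m_1)$ and $(1,1,m_2,\eps_1^2)$. The critical times are thus comparable to
\[
\tau_1=1,\qquad\tau_2=1/m_1,\qquad\tau_3=1/m_2,\qquad\tau_4=m_2/\eps_1^2 .
\]
They become monomials once we separate the curves $\eps_1\sim\eps_2$ and $\eps_1\sim\eps_2^2$. These are the two parameter blow-ups of \cite{BS}:
\[
\begin{array}{c|c|c}
(\eps_1,\eps_2)&(1/\tau_2,\,1/\tau_3,\,1/\tau_4)&\text{regions in \cite{BS}}\\ \hline
(u_1,\ u_1u_2)&(u_1,\ u_1,\ u_1)&B_{11}\\
(u_1u_2^2,\ u_1u_2)&(u_1u_2,\ u_1u_2^2,\ u_1u_2^2)&B_{12}\\
(u_1^2u_2,\ u_1)&(u_1,\ u_1^2,\ u_1^2u_2^2)&B_2\cup B_3
\end{array}
\]
In each chart, the coefficient of $\lambda^k$ in $F^i$ is a monomial in $u$ times a polynomial which is non-zero for every $u\in[0,1]^2$. After substituting $\lambda\tau_j$ for $\lambda$, one of the resulting monomials divides the others. So the three charts are adapted.

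As an example, take the face $u_1=0$ of the third chart. The first reduced problem is $y'=-y^2$, $z'=y^2$, so all later ones live on $y=0$. The vector $(y',z')=\tau_4f_u$ satisfies $u_2(y'+z')=1-y-z-z\sqrt{z'}$ identically. By Lemma~\ref{lem:domain}(b), the last reduced problem is
\[
u_2z'+z\sqrt{z'}=1-z .
\]
The error is $\mathcal O(\eps_2^\alpha)$ uniformly for $0<\eps_1\le\eps_2^2$, although the line $y=0$ consists of nilpotent equilibria of the first problem.

\subsection{Counterexamples}

Orders of magnitude of the parameters do not always determine the regime, even for nonexpansive systems. The Goldbeter--Koshland equation \cite{GK}
\[
\dot x=\frac{1-x}{\eps+1-x}-\frac{kx}{\eps+x},\qquad x\in[0,1],
\]
has a decreasing right side. Along $k=1+a\eps$ its equilibrium tends to the zero of $1/x-1/(1-x)-a$ in $(0,1)$. The monomials $\eps^ik^j$ have the same leading behaviour for all $a$. So blow-ups with non-monomial centres are needed in general.

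Neither hypothesis of Theorem~\ref{thm:main} can be omitted. A rotation of the disc satisfies (S), and $\dot x=0$, $\dot y=-xy$ on $[0,1]^2$ satisfies (N). Assertion 1 fails for both. The next example shows that, for general mass-action systems, finitely many algebraic blow-ups need not resolve even a single orbit.

\begin{prop}
Consider the two autocatalytic reactions
\[
\dot x=(\eps_1+x)(1-x),\qquad\dot y=\sqrt2\,(\eps_2+y)(1-y),\qquad(\eps_1,\eps_2)\in P=(0,1]^2 .
\]
There is no finite cover of $P$ by charts in which the closure of the orbit of $(0,0)$ extends continuously in $d_H$ to the closed cubes.
\end{prop}
\begin{proof}
The solution satisfies
\[
\frac{\eps_1+x}{1-x}=\eps_1e^{(1+\eps_1)t},\qquad\frac{\eps_2+y}{1-y}=\eps_2e^{\sqrt2(1+\eps_2)t}.
\]
Let $\eps_1\to0$ along the curve $\eps_2=a\eps_1^{\sqrt2}$, $a>0$. The orbit converges to the closure of the curve $y/(1-y)=a\,(x/(1-x))^{\sqrt2}$, which depends on $a$.

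As $\sqrt2$ is irrational, a non-zero polynomial in $(\eps_1,\eps_2)$ has a single dominant monomial on these parameter curves, the same for all $a$. So a semialgebraic set contains the germs of all these curves or is disjoint from all of them. Given a finite cover, the image of one chart contains all the germs. Let $u(p)$ be a semialgebraic section of this chart. Applying the same observation to the sets $\{u_i(p)<c\}$, $c\in\R$, shows that $u(p)$ has a limit along each curve which is independent of $a$. Continuity would make the limit orbit independent of $a$, a contradiction.
\end{proof}

\section{Summary and Outlook}

For uniformly stable polynomial systems without fast oscillations we have answered the three questions of the introduction. Finitely many blow-up charts suffice. They are determined by the elimination polynomials of one implicit Euler step, whose Newton polygons give the time scales. In each chart the reduced problems \eqref{eq:g} describe all solutions up to the horizon, uniformly in the parameters and however degenerate the critical sets are.

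Several problems remain open. The exponent $\alpha$ comes from general semialgebraic growth estimates, and sharp values in concrete models will still require GSPT and blow-up in phase space. The same is true for small components of solutions. Elimination is expensive, so a combinatorial rule for the critical times of a network would be useful. Finally, fast instabilities, as in relaxation oscillations and canards, violate (S) beyond the fast time scale. The autocatalytic example shows that a theory covering all unstable systems must allow transcendental boundaries between regimes.

\end{document}
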